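# Almost orthogonal unions of 2-dimensional minimal cones: a proof by confining the overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Liang's union theorem states that an almost orthogonal union of two Almgren unique, sliding stable 2-dimensional minimal cones is minimal. We give a short proof under one more hypothesis, a linear rigidity condition which the original argument appears to use implicitly. A second argument treats cones that are minimal modulo 2, with no uniqueness, stability or rigidity assumption.

**AMS classification.** 28A75, 49Q20.

**Key words.** Plateau's problem, minimal cones, almost orthogonal unions, maximum principle.

## 1 Introduction

This paper simplifies the proof of the main theorem of Liang [L1]. It does not reach the literal generality of that statement. Remark 1.3 says what is missing.

Almgren's minimal sets [Al] are a model for soap films. In dimension 2 they are locally parametrized by minimal cones, as Taylor [Ta] showed in $\mathbb R^3$ and David [D2, D3] in $\mathbb R^n$. The minimal cones of $\mathbb R^3$ are the planes, the $\mathbb Y$ sets and the $\mathbb T$ sets. In higher codimension Liang found the almost orthogonal unions of planes [L2], the product $Y\times Y$ [L3], and the general unions of [L1].

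The angle between two cones will mean the least angle between nonzero vectors of their spans. The other terms are defined in Sections 2 and 8.

**Theorem 1.1.** *Let $K_0^1\subset\mathbb R^{n_1}$ and $K_0^2\subset\mathbb R^{n_2}$ be 2-dimensional minimal cones that are Almgren unique, sliding stable and rigid. There is $\theta_0<\pi/2$ such that $K^1\cup K^2$ is minimal whenever $K^1,K^2\subset\mathbb R^{n_1+n_2}$ are copies of them, centered at $0$, with angle at least $\theta_0$.*

**Theorem 1.2.** *The same conclusion holds if the two cones are only assumed to be minimal modulo 2. In this case $\theta_0$ depends only on the first Betti numbers of their links, and the union is again minimal modulo 2.*

**Remark 1.3.** $1^\circ$ Theorem 1.1 of [L1] is Theorem 1.1 above without the word "rigid". We cannot remove this word, and as far as we can see the proof in [L1] needs it too. The case distinction at the end of its Subsection 7.2 assumes that a set which is close to some translate of $K^1$ along each sector and each triple ray is close to a single translate. This amounts to rigidity. It fails for a union of two planes: move one plane in a direction orthogonal to both.

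$2^\circ$ The plane, $\mathbb Y$, $\mathbb T$ and $Y\times Y$ are rigid and minimal modulo 2. All other examples we know of are almost orthogonal unions of these. They are not rigid, but Theorem 1.2 can be iterated and covers all such unions that are close enough to orthogonal.

A competitor for $K^1\cup K^2$ is the union of a competitor for each cone, so it can only gain area where the two overlap. We take an almost smallest ball containing the overlap, blow up at that ball, and find a much smaller one. There are three simplifications.

$1^\circ$ A maximum principle for one explicit function replaces the complex analysis of faces and singular curves in Section 3 of [L1].

$2^\circ$ We never bound an excess of area from below by a positive quantity. So the harmonic estimates and the case analysis of Subsections 7.3–7.4 of [L1] are not needed.

$3^\circ$ We shrink the overlap by a retraction, which works wherever the two limit cones cross. This replaces the reduction to simpler cones in Section 8 of [L1].

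Several ideas are borrowed. The projection inequality goes back to Morgan [Mo]. The sequence of minimizers converging to the orthogonal union, the flattened domain, the slicing near triple rays and the use of retractions are Liang's [L1, L2]. Lemma 5.2 is her measure stability [L4], with a shorter proof. Our maximum principle imitates the subharmonicity of $\log|zw|$ on complex curves. Families of chains modulo 2 are used for products of cones in [L3] and [HLZ]. No result of [L1] is used.

## 2 Definitions and preliminaries

### 2.1 Notation and known results

For a set $S$ we write $|S|=\mathcal H^2(S)$. We put $B_r=B(0,r)$ and
$$d_{z,r}(E,F)=r^{-1}\max\Big\{\sup_{E\cap B(z,r)}\operatorname{dist}(\cdot,F),\ \sup_{F\cap B(z,r)}\operatorname{dist}(\cdot,E)\Big\}.$$
Limits of sets are local Hausdorff limits, and we pass to subsequences freely. For a linear map $q$, $Jq$ is its Jacobian on the tangent plane of the set under consideration.

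A relatively closed set of locally finite measure is *minimal* in an open set if no compactly supported Lipschitz deformation decreases its measure. Minimal sets are always taken reduced, that is, equal to the support of their measure. We use four known results.

**(M1)** [DS; D2, Propositions 7.31 and 14.1]. A minimal set $E$ is rectifiable and stationary as a varifold. Hence $\rho^{-2}|E\cap B(z,\rho)|$ is nondecreasing, and is constant only for cones centered at $z$. Blow-up limits of $E$ are minimal cones. The *link* $L=K\cap\partial B_1$ of a minimal cone $K$ is a finite union of great circles and arcs of great circles, which meet only at endpoints, in threes and at $120^\circ$.

A cutoff shows that stationarity extends across a point $z$ at which $|E\cap B(z,\rho)|\le C\rho^2$.

**(M2)** [D1; D2, Sections 3–4]. A limit of minimal sets is minimal, and the measures converge weakly. By Allard's compactness theorem [All], the varifolds converge too.

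**(M3)** [All, Si]; see also [D3, CES]. Let $Z$ be a plane or a $\mathbb Y$ set centered at $0$. If $E$ is minimal in $B_2$ and $d_{0,2}(E,Z)$ is small, then in $B_1$ it is the image of $Z$ under a diffeomorphism close to the identity in $C^1$. Its faces are real analytic.

Cover by small balls, and suppose that $E$ is close to a minimal cone in a region away from the vertex. There, the faces of $E$ are graphs of small slope over the planes of the sectors, and they meet in threes along curves $C^1$-close to the triple rays. So a transversal slice of $E$ is the image of the corresponding slice of the cone under a uniformly bi-Lipschitz map close to the identity.

**(M4)** [DDG, Theorem 1.3]. Let $\Gamma$ be closed. Consider a class of relatively closed rectifiable subsets of $\mathbb R^n\setminus\Gamma$, stable under Lipschitz deformations in balls that avoid $\Gamma$, with finite infimum of measure. Along a subsequence of any minimizing sequence, the measures converge weakly in $\mathbb R^n\setminus\Gamma$ to $\mathcal H^2|_E$, where $E$ is rectifiable and is the support of the limit.

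### 2.2 The hypotheses

Let $K$ be a minimal cone spanning a space $P$, with link $L$. Denote by $w_j$ the triple points of $L$, by $e$ its arcs and circles, and by $P_e$ the plane of $e$. Following [L1], set
$$U=\{x\in P\cap B_1:\ \langle x,y\rangle<1-\eta\ \ \forall y\in L,\quad \langle x,w_j\rangle<1-2\eta\ \ \forall j\}.$$
As there, $\eta$ is small: the flat facets of $U$ are disjoint, and each meets only the three adjacent sectors.

**Definition 2.1** ([L1]). $1^\circ$ For a bounded domain $\Omega$, consider the Hausdorff limits $S$ of deformations of $K$ in $\Omega$ with $|S\cap\partial\Omega\setminus K|=0$. The cone is *Almgren unique* if every such set of least measure equals $K$ in $\Omega$, up to a null set.

$2^\circ$ A *$\delta$-sliding deformation* is a set $\varphi_1(K\cap\overline U)$. Here $\varphi_s:\overline U\to\overline U$ is a homotopy from the identity to a Lipschitz map, which preserves $\partial U$ and moves the points of $K\cap\partial U$ by less than $\delta$. The cone is *sliding stable* if, for some $\eta,\delta>0$, every Hausdorff limit $S$ of such sets with $|S\cap\partial U|=0$ satisfies $|S|\ge|K\cap U|$.

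**Definition 2.2.** The cone is *rigid* if $L$ is connected and the following holds. Translate each plane $P_e$ in $P$. If for each $j$ the three translated planes adjacent to $w_j$ have a common point, then all the translated planes have a common point.

Since $L$ is connected, the same then holds for translations in any larger space.

Planes and $\mathbb Y$ sets are trivially rigid. In general the three planes at $w_j$ meet in a line parallel to $w_j$. For $\mathbb T$, these four lines meet pairwise and no three are coplanar, so they are concurrent. For $Y\times Y$, each of three lines $\ell_j\times\{y_j\}$ meets each of three lines $\{x_l\}\times\ell_l'$. So $x_l\in\bigcap\ell_j$ and $y_j\in\bigcap\ell'_l$, and the six lines are concurrent.

### 2.3 Spanning sets

A compact set $S$ *fills* a map $\gamma$ from a finite connected graph to $S$ if $\gamma$ is null-homotopic in every neighborhood of $S$. It *spans* a graph $\Gamma\subset S$ if it fills the inclusion.

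Filling passes to continuous images, by Tietze's theorem, and to Hausdorff limits when the maps converge uniformly. It also passes to the component of $S$ that contains the image of $\gamma$, because that component is an intersection of relatively open and closed sets.

**Lemma 2.3.** *Let $K$ be Almgren unique and sliding stable, with connected link. Let $S\subset P$ be compact.*

*$1^\circ$ Suppose that $S\subset\overline U$, $|S\cap\partial U|=0$, and $S$ fills a Lipschitz map $\gamma:K\cap\partial U\to S\cap\partial U$ that is uniformly close enough to the identity. Then $|S|\ge|K\cap U|$.*

*$2^\circ$ If $S$ spans $L$, then $|S|\ge|K\cap B_1|$, and equality forces $S\supset K\cap B_1$.*

**Proof.** $1^\circ$ Extend $\gamma$ to a Lipschitz self-map of $\partial U$ close to the identity. It is joined to the identity by a small homotopy. A null-homotopy extends $\gamma$ to $K\cap\overline U$, with values in the $1/j$-neighborhood of $S$. Extend the resulting map to $\overline U$, approximate it by a Lipschitz map with the same boundary values, and project onto the convex set $\overline U$. This gives $\delta$-sliding deformations in the $2/j$-neighborhood of $S$. Their limit lies in $S$.

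$2^\circ$ In a large dilate of $U$, the same construction gives ordinary deformations of $K$ whose limit lies in $S\cup(K\setminus B_1)$. Stability gives the inequality, and uniqueness gives the equality case. $\square$

**Lemma 2.4.** *Let $\varrho$ retract a set $W\subset\mathbb R^n$ onto a finite graph $\Lambda$. Let $G\subset W$ be compact, and let $\gamma:\Lambda\to G$ be an embedding close enough to the identity, depending on $\varrho$. Then $\gamma\varrho:G\to\gamma(\Lambda)$ is homotopic to a retraction.*

**Proof.** The self-map $\varrho\gamma$ of $\Lambda$ is close to the identity, hence homotopic to it. So $\gamma\varrho$ is homotopic to the identity on $\gamma(\Lambda)$. Apply Borsuk's homotopy extension theorem. $\square$

## 3 A maximum principle for the orthogonal union

Let $p_i$ be the orthogonal projection onto a subspace $P^i$, and let $\varepsilon$ be the cosine of the angle between $P^1$ and $P^2$. Put $\sigma=|p_1z|^2+|p_2z|^2$. Then $\sigma=\langle z,p_1z+p_2z\rangle\le|z|\sqrt{(1+\varepsilon)\sigma}$, so $\sigma\le(1+\varepsilon)|z|^2$. On a plane with orthonormal basis $u,u'$ we get
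$$Jp_i\le\tfrac12\big(|p_iu|^2+|p_iu'|^2\big),\qquad Jp_1+Jp_2\le1+\varepsilon.\tag{3.1}$$
The first inequality is an equality only if $p_iu$ and $p_iu'$ are orthogonal and of equal length.

**Proposition 3.1.** *Let $\mathbb R^n=P^1\oplus P^2$ be an orthogonal sum, $X=P^1\cup P^2$, and $\Gamma\subset X$ a closed set. Let $E$ be minimal in $\mathbb R^n\setminus\Gamma$. If $E\setminus X$ is bounded and $Jp_1+Jp_2=1$ a.e. on $E$, then $E\subset X$.*

**Proof.** Write $z=(x,y)$ and $f=\log|x|+\log|y|+|z|^2$. On almost every tangent plane $T$, the vectors $p_1u,p_1u'$ are orthogonal and have a common length $\lambda$. Hence, off $X$,
$$\operatorname{div}_T\nabla\log|x|=\frac{2\lambda^2}{|x|^2}-2\,\frac{\langle x,p_1u\rangle^2+\langle x,p_1u'\rangle^2}{|x|^4}\ge0.$$
The same holds for $\log|y|$, so $\operatorname{div}_T\nabla f\ge4$.

Let $\psi$ be smooth, nondecreasing and zero near $-\infty$. The field $\psi(f)\nabla f$ vanishes near $X$, so its support meets $E$ in a compact set. By stationarity,
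$$0=\int_E\psi'(f)|\nabla_Tf|^2+\psi(f)\operatorname{div}_T\nabla f\ \ge\ 4\int_E\psi(f).$$
Since $\psi$ is arbitrary, $|E\setminus X|=0$. As $E$ is reduced, $E\subset X$. $\square$

## 4 Minimal competitors and their overlap

Suppose that Theorem 1.1 fails. Then there are copies $K^i_k$, with spans $P^i_k$ and $\varepsilon_k\to0$, whose unions are not minimal. By projection we may assume $\mathbb R^n=P^1_k\oplus P^2_k$. We may also assume that $K^i_k$ is the image of a fixed copy $K^i\subset P^i$ under an orthogonal map tending to the identity, with $P^1\perp P^2$.

Let $\Gamma^i_k$ be the link of $K^i_k$, let $\Gamma_k=\Gamma_k^1\cup\Gamma_k^2$, and let $\kappa_i=|K^i\cap B_1|$. We often drop the index $k$.

### 4.1 The minimizers

**Proposition 4.1.** *Among compact rectifiable sets spanning both $\Gamma^1$ and $\Gamma^2$, there is a set $F\subset\overline B_1$ of least measure such that $F\setminus\Gamma$ is minimal in $\mathbb R^n\setminus\Gamma$. Moreover $|F|<\kappa_1+\kappa_2$.*

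**Proof.** The infimum is less than $\kappa_1+\kappa_2$ because the union is not minimal. Take a minimizing sequence $S_j$, projected into $\overline B_1$. Let $F$ be the union of $\Gamma$ and the set given by (M4). We only have to show that $F$ spans.

Let $V$ be a neighborhood of $F$. Take a cubical grid so fine that the union $Y$ of the closed cubes meeting $F$ lies in $V$. The measure of $S_j$ in the other cubes tends to $0$. Apply the Federer–Fleming projection [DS, Proposition 3.1] in the faces not contained in $Y$. It fixes $Y$, sends $S_j$ into the union of $Y$ and the 2-skeleton, and multiplies that small measure by at most a constant.

For large $j$ the image misses a point of each open 2-face outside $Y$. A further radial projection sends it into the union of $Y$ and the 1-skeleton, so $\Gamma^i$ is null-homotopic in that polyhedron. Attaching edges kills no loop. Hence $\Gamma^i$ is null-homotopic in $Y\subset V$. $\square$

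### 4.2 Confining balls

Call a closed ball $D$ *confining* if there are compact sets $F^i\subset F$, spanning $\Gamma^i$, with $F^1\cap F^2\subset D$. For example, $\overline B_1$ is confining.

We normalize the $F^i$ as follows. First replace $F^i$ by its component containing $\Gamma^i$. Since $F$ has least measure, $F=F^1\cup F^2$. Since $|F^i|\ge|p_iF^i|\ge\kappa_i$ by Lemma 2.3, the two sets meet. Now add $F\cap D$ to both, and put $A^i=F^i\setminus D$. Then:

- $F$ is the disjoint union of $A^1$, $A^2$ and $F\cap D$.
- $F^i\cup D$ is connected.
- $A^i$ is minimal in $\mathbb R^n\setminus(\Gamma\cup D)$. Indeed it is open and closed in $F\setminus D$, so deforming it alone gives a competitor for $F$.

Splitting $|F|$ into these three parts gives
$$\begin{aligned}\sum_i\Big(\int_{F^i}Jp_i-\kappa_i\Big)+\sum_i\int_{A^i}(1-Jp_i)+\int_{F\cap D}(1+\varepsilon-Jp_1-Jp_2)&\\=|F|-\kappa_1-\kappa_2+\varepsilon|F\cap D|\ &<\ \varepsilon|F\cap D|.\end{aligned}\tag{4.1}$$
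Every term on the left is nonnegative. Hence $\varepsilon|F\cap D|\ge\kappa_1+\kappa_2-|F|>0$, and for each $k$ the radii of confining balls have a positive infimum.

**Lemma 4.2.** *Apply to $F_k$, and to a confining ball $D_k$, a translation and a dilation depending on $k$. Let $Z^i\subset o+P^i$ be translates of minimal cones, and let $T>|o|$. Suppose that*

- *$D_k\subset B_T$;*
- *the limit of $F_k$ lies in $Z^1\cup Z^2$ and coincides with it near $o$;*
- *all limit points of $F^i_k\setminus B_T$ and of $\Gamma^i_k$ lie in $Z^i\setminus\{o\}$.*

*Then for each small $\sigma>0$, the ball $\overline B(o,\sigma)$ is confining for large $k$.*

**Proof.** Put $B=B(o,\sigma)$. For large $k$, the set $F\cap\overline B_T\setminus B$ splits into disjoint compact sets $G^1,G^2$, close to $Z^1$ and $Z^2$. The compact sets
$$\widetilde F^i=(F\cap\overline B)\cup G^i\cup(F^i\setminus B_T)$$
meet only in $\overline B$. We have $\Gamma^1\subset\widetilde F^1$ and $F^1\subset\widetilde F^1\cup G^2$. By symmetry it suffices to retract $\widetilde F^1\cup G^2$ onto $\widetilde F^1$. Note that $\widetilde F^1\cap G^2=G^2\cap\partial B$. If $o\notin Z^2$, this set is empty and we send $G^2$ to a point.

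Otherwise $Z^2\setminus B$ retracts onto the graph $\Lambda=Z^2\cap\partial B$. If $o$ is the vertex, project radially. If not, let $\Sigma\subset Z^2$ be the cone over a small closed neighborhood, in the link, of the direction of $o$. Its frontier in $Z^2$ consists of two or three rays from the vertex, and so is an absolute retract. Thus $Z^2\setminus\Sigma$ can be retracted into this frontier. Then project radially from $o$, about which $\Sigma$ is star-shaped.

Since $\Lambda$ is a graph, this retraction extends to a neighborhood of $Z^2\setminus B$, which contains $G^2$ for large $k$. By (M3) and Lemma 2.4, $G^2$ retracts onto $G^2\cap\partial B$. $\square$

From now on, $D_k=\overline B(c_k,r_k)$ is a confining ball with **$r_k$ less than twice the infimum**.

**Proposition 4.3.** *We have $r_k\to0$, $c_k\to0$ and $F^i_k\to K^i\cap\overline B_1$.*

**Proof.** Let $E$ and $\Gamma$ be the limits of $F_k$ and $\Gamma_k$. By (M2) and (4.1) for the ball $\overline B_1$, we have $Jp_1+Jp_2=1$ a.e. on $E$ and $|p_iE|\le\kappa_i$. Proposition 3.1 gives $E\subset P^1\cup P^2$. Since $p_iE$ spans the link of $K^i$, Lemma 2.3 gives $E=(K^1\cup K^2)\cap\overline B_1$. Lemma 4.2, for the ball $\overline B_1$ with $o=0$ and $T=2$, shows that $r_k\to0$.

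Let $c_k\to c$ and $F^1_k\cup D_k\to H$. Off $\Gamma\cup\{c\}$ the set $H$ is minimal, and by (4.1) its tangent planes lie in $P^1$. So this part of $H$ lies in $K^1$. As $H$ is connected, $H\subset K^1$, and in particular $c\in K^1$. The same holds for $i=2$, and the claims follow. $\square$

By monotonicity, $|F_k\cap B(c_k,\rho)|\le C\rho^2$ for all $\rho$. So **the right side of (4.1) is at most $C\varepsilon_kr_k^2$**.

## 5 Measure estimates away from the vertex

Here $K\subset P$ is one of the two cones. Let $N$ be the gauge of $U$, so that $tU=\{N<t\}$. Let $\pi_e$ be the orthogonal projection onto $P_e$, and define $\beta$ by $\cos\beta=(1-2\eta)/(1-\eta)$.

For small $\tau$, the set $W=\{x\in P\setminus\{0\}:\operatorname{dist}(x,K)\le2\tau|x|\}$ is partitioned into conical regions of two kinds.

- A relatively closed region $Q_j$ surrounds the ray through $w_j$. It is bounded by three *walls* $\langle x,\nu_l\rangle=\tan\beta\,\langle x,w_j\rangle$, where $\nu_1,\nu_2,\nu_3$ are the unit tangents of the arcs leaving $w_j$. In $Q_j$ we have $N=\langle x,w_j\rangle/(1-2\eta)$.
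- A region $R_e$ runs along the rest of the sector over $e$. In $R_e$ we have $N=|\pi_ex|/(1-\eta)$.

**Lemma 5.1.** *Let $S\subset P$ be a translate of $S_0\cup(K\setminus B_R)$, where $S_0$ is compact, rectifiable and spans $K\cap\partial B_R$. Suppose $S\cap\{N\ge t_0\}\subset W$, and let $\Sigma=\{t_0<N<t_1\}$. Then*
$$|\pi_e(S\cap\Sigma\cap R_e)|\ge|K\cap\Sigma\cap R_e|,\qquad|S\cap\Sigma\cap Q_j|\ge|K\cap\Sigma\cap Q_j|.$$

**Proof.** Define a continuous map $\theta_e:W\to\mathbb R/\mathbb Z$ as follows. On $R_e$ it is the polar angle of $\pi_ex$, normalized to run from $0$ to $1$. Elsewhere it is $0$.

The arc $e$ lies on a simple loop of $L$. Otherwise $K\cap\overline B_1$, minus a disk in the sector over $e$, would span $L$, against Lemma 2.3. On this loop $\theta_e$ has degree $\pm1$.

Fix $t>t_0$ and let $S_t=S\cap\{N=t\}$. *The restriction of $\theta_e$ to $S_t$ has no continuous real lift.* If it had one, Tietze's theorem would give a continuous map $S\to\mathbb R/\mathbb Z$ equal to $\theta_e$ on $\{N\ge t\}$. This map extends to a neighborhood of $S$. It has nonzero degree on a large copy of the loop, which $S$ fills, and that is impossible.

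So $\theta_e$ omits no value on $S_t$. This gives the first inequality.

For the second, let $X=S_t\cap Q_j$. Each wall is joined to another wall by a component of $X$. Otherwise some open and closed subset $X'$ of $X$ contains all points of $X$ on the wall next to some $R_e$, and none on the other two walls. Orient $e$ so that $\theta_e$ tends to $1$ at that wall. The function equal to the normalized angle on $R_e$, to $1$ on $X'$ and to $0$ elsewhere is then a lift.

Put $\ell=(1-2\eta)t\tan\beta$. We claim that $\mathcal H^1(X)\ge3\ell$, which is the length of the slice of $K$. We may assume $\mathcal H^1(X)<\infty$, so that the components of $X$ are arcwise connected.

If one component meets all three walls, it contains three non-overlapping arcs from some point $q$ to the walls. Their total length is at least $\sum_l(\ell-\langle q,\nu_l\rangle)=3\ell$.

Otherwise two different components each join two walls. Each has length at least $\frac32\ell$, since for small $\tau$ the walls are about $\sqrt3\,\ell$ apart in the slice.

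The coarea formula for $\langle x,w_j\rangle$ finishes the proof. $\square$

**Lemma 5.2.** *For small $v\in P$, $|(K+v)\cap U|=|K\cap U|$.*

**Proof.** The set $K+v$ is stationary and meets $\partial U$ orthogonally. Testing with the field $x$ gives
$$2|(K+v)\cap U|=(1-\eta)\sum_e\mathcal H^1\big((K+v)\cap\partial U\cap R_e\big)+(1-2\eta)\sum_j\mathcal H^1\big((K+v)\cap\partial U\cap Q_j\big).$$
The curve in $R_e$ is a translate of a fixed arc. The tripod in $Q_j$ has constant length because $\nu_1+\nu_2+\nu_3=0$. $\square$

## 6 Structure of $F^i_k$ at small scales

We treat $i=1$. Rotate so that $K^1_k=K^1$, and write $K,P,p$ for $K^1,P^1,p_1$. Put $S_k=F^1_k\cup(K\setminus B_1)$. By Proposition 4.3, the Hausdorff distance from $S_k$ to $K$ tends to $0$.

Fix $\tau$ small, depending only on $K$ and $n$. Call a pair $(a,s)$ *admissible* if $|a|\le\frac14$, $s\ge r_k$, and
$$d_{a,t}(S_k,K+a)\le\tau\quad\text{for all }t\ge s.$$

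### 6.1 Admissible scales

**Proposition 6.1.** *Let $(a_k,s_k)\to(0,0)$ be admissible pairs, and let $(S_k-a_k)/s_k\to H$. There is $v\in\mathbb R^n$ such that $H=K+v$ outside a ball, and $pH=K+pv$ up to a null set. If $r_k/s_k\to0$, then $H=K+v$.*

**Proof.** We work in the rescaled picture, where the right side of (4.1) is at most $C\varepsilon_k$. The balls $D_k$ converge to a ball or a point $D$, or go to infinity, in which case we put $D=\emptyset$. Let $\Omega_t=p^{-1}(tU)$. Fix any large $t$, so that $D_k$ eventually avoids $\{t/4\le|z|\le4t\}$.

*Step 1: the inner part.* By (M3), $S_k\cap\partial\Omega_t$ is the image of $\Lambda=K\cap\partial(tU)$ under a bi-Lipschitz map $\gamma_k$, close to the identity at scale $t$. Let $\varrho$ be a $0$-homogeneous retraction of a conical neighborhood of $K\setminus\{0\}$ onto $\Lambda$.

Apply Lemma 2.4 to $G=F^1\setminus\Omega_t$. It gives a retraction of $F^1$ onto $F^1\cap\overline\Omega_t$ whose restriction to $\Gamma^1$ is homotopic to $\gamma_k\varrho$. Since $a_k\to0$, the map $\varrho|_{\Gamma^1}$ is homotopic to a homeomorphism. Hence $S_k\cap\overline\Omega_t$ fills $\gamma_k$. Projecting to $P$ and using Lemma 2.3 $1^\circ$, we get
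$$\int_{S_k\cap\overline\Omega_t}Jp\ge|K\cap tU|.$$

*Step 2: the outer part.* For $t_1$ large, depending on $k$, (4.1) and Lemma 5.2 give
$$\int_{S_k\cap\Omega_{t_1}}Jp\le|K\cap t_1U|+C\varepsilon_k.$$
Subtract the inequalities of Lemma 5.1 for $pS_k$, using the area formula, and let $t_1\to\infty$. We obtain
$$\Big(\int_{S_k\cap\overline\Omega_t}Jp-|K\cap tU|\Big)+\sum_e\int_{S_k\cap p^{-1}(R_e)\setminus\overline\Omega_t}(Jp-J\pi_e)\le C\varepsilon_k.\tag{6.1}$$
All terms are nonnegative, by Step 1 and because $\pi_e=\pi_ep$.

*Step 3: the limit far out.* Outside $D$, the set $H$ is minimal, and $Jp=1$ on it by (4.1). By (M3), outside a large ball it consists of connected analytic faces $H_e$, which meet in threes as the sectors of $K$ do.

By (6.1), $J\pi_e=1$ on an open part of $H_e$. So $H_e$ lies in a translate of $P_e$. **By rigidity** these planes have a common point $v$. The triple curves then lie on the lines $v+\mathbb Rw_j$, and $H=K+v$ outside a ball.

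*Step 4: the limit inside.* Take $t$ much larger than this ball and than $|v|$. Apply (M2) to $A^1_k$ outside $D$ and to $F_k$ inside $D$. The set $H\cap\partial D$ is null, because by (M3) the minimal set $\lim F_k$ meets a sphere in a null set. So (6.1) and Lemma 5.2 give
$$|pH\cap tU|\le|K\cap tU|=|(K+pv)\cap tU|.$$
The $\gamma_k$ converge to a parametrization of $(K+v)\cap\partial\Omega_t$, and $H\cap\overline\Omega_t$ fills it. Hence, for large $R$, the set $pH\cap\overline B(pv,R)$ spans $(K+pv)\cap\partial B(pv,R)$ and has measure at most $|K\cap B_R|$. By Lemma 2.3 $2^\circ$, $pH=K+pv$ up to a null set.

Finally let $r_k/s_k\to0$, so that $D$ is at most a point. That point is not isolated in $H$, since $F^1_k\cup D_k$ is connected. Choose $o\in v+P^1$ with $D\subset o+P^2$, and apply Proposition 3.1 with origin $o$. Since $Jp=1$ on $H$, it gives $H\subset v+P^1$. Thus $H=K+v$. $\square$

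### 6.2 The scale of the overlap

**Proposition 6.2.** *Let $(F^1_k-c_k)/r_k\to H$. Outside a ball, $H$ lies in a translate of $P$. Moreover, one of the following holds.*

*(a) $pH$ is a translate of $K$, up to a null set.*

*(b) $\theta=\lim_{\rho\to\infty}\rho^{-2}|H\cap B_\rho|$ exists, and $H$ has arbitrarily distant points where its blow-up is a plane or a $\mathbb Y$ set of density $\theta$.*

**Proof.** Suppose first that $K$ is neither a plane nor a $\mathbb Y$ set. Near any point other than $v$, the cone $K+v$ coincides with a plane or a $\mathbb Y$ set, and these form a compact family. So, for $\tau$ small,
$$d_{0,t}(K+v,K)\le\tau\ \text{ for all }t>0\quad\Longrightarrow\quad v=0.\tag{6.2}$$
Choose admissible pairs $(a_k,s_k)$ with $s_k$ less than twice the infimum of the admissible radii. Since $S_k\to K$, we have $s_k\to0$, and then $a_k\to0$ by (6.2). Proposition 6.1 and (6.2) give
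$$(S_k-a_k)/t_k\to K\quad\text{whenever }t_k\to0\text{ and }t_k/s_k\to\infty.\tag{6.3}$$

*We claim that $s_k\le Cr_k$.* If not, Proposition 6.1 gives $a_k'=a_k+s_kv$ with $(S_k-a_k')/s_k\to K$. The pair $(a'_k,s_k/2)$ is not admissible, so $d_{a'_k,t_k}(S_k,K+a_k')>\tau$ for some $t_k\ge s_k/2$. The convergence just obtained forces $t_k/s_k\to\infty$, and $S_k\to K$ forces $t_k\to0$. This contradicts (6.3).

If $|a_k-c_k|\le Cr_k$, then $H$ is a translate of a dilate of the limit in Proposition 6.1. We are done, with (a).

Otherwise apply (6.3) with $t_k=|a_k-c_k|$. At this scale $c_k$ converges to a point other than the vertex. Taking $\rho_k=\lambda t_k$ with $\lambda$ small, we get
$$\rho_k/r_k\to\infty,\qquad\limsup_k\ \rho_k^{-2}|A^1_k\cap B(c_k,\rho_k)|\le\tfrac32\pi.\tag{6.4}$$
If $K$ is a plane or a $\mathbb Y$ set, (6.4) holds with $\rho_k=\frac12$. It remains to treat the case (6.4).

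The set $A^1$ is stationary off $\Gamma\cup D_k$. In the usual proof of monotonicity, multiply the radial field by a cutoff that vanishes near $D_k$ and equals $1$ outside $B(c_k,2r_k)$. This gives
$$\frac{|A^1\cap B(c_k,\rho)|}{\rho^2}\le\frac{|A^1\cap B(c_k,\rho')|}{\rho'^2}+\frac{Cr_k^2}{\rho^2}\qquad(2r_k\le\rho<\rho'\le\tfrac12).$$
So $\theta$ exists and $\theta\le\frac32\pi$.

Let $Z$ be any limit of $H/\rho$ as $\rho\to\infty$. It is minimal off $0$ and has constant density ratio $\theta$, so it is a cone. It is not $\{0\}$, because $F^1_k\cup D_k$ is connected. Its blow-ups at points other than $0$ are invariant along a line, so they are planes or $\mathbb Y$ sets.

If a $\mathbb Y$ set occurs, monotonicity about that point shows that $Z$ is a $\mathbb Y$ set. If not, the link of $Z$ consists of disjoint great circles, and there is only one because $\theta<2\pi$.

Thus $H$ is close to a plane or a $\mathbb Y$ set of density $\theta$ at every large scale. By (M3), (b) holds, and outside a ball $H$ is a connected union of $C^1$ faces. By (4.1) their tangent planes lie in $P$, so they all lie in one translate of $P$. $\square$

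## 7 Conclusion

**Proof of Theorem 1.1.** Rescale so that $D_k=\overline B_1$. Let $F_k\to E$ and $F^i_k\to H^i$. Then $E=H^1\cup H^2$ is minimal in $\mathbb R^n$, and both $H^i$ contain $E\cap B_1$. By (4.1), $Jp_i=1$ a.e. on $H^i\setminus\overline B_1$, and $Jp_1+Jp_2=1$ a.e. on $E$.

By Proposition 6.2 there is a point $o$ such that $E\subset(o+P^1)\cup(o+P^2)$ outside a ball. By Proposition 3.1 this inclusion holds everywhere. Let $Z^i$ be the closure of $E\cap(o+P^i)\setminus\{o\}$. Then
$$E=Z^1\cup Z^2,\qquad H^i\setminus\overline B_1\subset Z^i,\qquad p_iZ^i=p_iH^i\ \text{ up to a null set}.$$

Each $Z^i$ is a translate of a minimal cone. In case (a) of Proposition 6.2, it is a translate of $K^i$. In case (b), it is stationary off $o$, hence everywhere, and it has a point whose density equals its density at infinity. By monotonicity it is a plane or a $\mathbb Y$ set.

So Lemma 4.2 applies with $T=|o|+2$. For large $k$ it gives a confining ball of radius less than $r_k/2$ in the original scale. This contradicts the choice of $r_k$. $\square$

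## 8 Minimality modulo 2, and perspectives

### 8.1 A direct proof for cones that are minimal modulo 2

We identify a rectifiable 2-chain modulo 2 [Fl] with its carrier, so that addition is symmetric difference. Let $z_1,\dots,z_b$ be a basis of $H_1(L;\mathbb Z_2)$. We say that $K$ is *minimal modulo 2* if
$$|T_1\cup\dots\cup T_b|\ge|K\cap B_1|$$
for all compactly supported rectifiable chains with $\partial T_l=z_l$. This implies Almgren minimality: push the cones over the $z_l$ forward by the deformation.

By polyhedral approximation with coefficients in $\mathbb Z_2^b$, it is enough to test compact carriers. The property holds for planes by projection. It holds for $\mathbb Y$, $\mathbb T$ and $Y\times Y$ by the calibrations of [LM], [L3] and [HLZ].

**Proof of Theorem 1.2.** We may assume $\mathbb R^n=P^1\oplus P^2$, with $\varepsilon$ small. Constants depend only on the Betti numbers $b_1,b_2$. Take chains $T^i_l$ with $\partial T_l^i=z_l^i$, and put
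$$F^i=\bigcup_lT^i_l,\qquad F=F^1\cup F^2,\qquad G=F^1\cap F^2,\qquad m=|G|.$$
Every linear projection of $F^i$ onto $P^i$, orthogonal or not, has measure at least $\kappa_i$.

Suppose $|F|<\kappa_1+\kappa_2$. Then (4.1) holds with $G$ in place of $F\cap D$, so
$$\int_{F^2}Jp_2<\kappa_2+\varepsilon m,\qquad\int_{F^1\setminus G}(1-Jp_1)<\varepsilon m,\qquad\int_G(Jp_1+Jp_2)>m.\tag{8.1}$$
Also $|F^2|<\kappa_2+m$, so $\int_{F^2}(1-Jp_2)<m$.

*Step 1: an oblique projection.* Let $q$ be the projection onto $P^2$ along $P^1$. Write $q=p_2+h$ and $q'=p_2-h$. The map $h$ vanishes on $P^2$ and has norm at most $2\varepsilon$.

The images of a unit simple 2-vector under $q$ and $q'$ have the form $\xi_0\pm\xi_1+\xi_2$, where $\xi_j$ has degree $j$ in $h$ and $|\xi_0|=Jp_2$. By (3.1), $|\xi_1|^2+|\xi_2|\le C\varepsilon^2(1-Jp_2)$. Treating $Jp_2\ge\frac12$ and $Jp_2<\frac12$ separately, we get
$$Jq+Jq'\le2\sqrt{|\xi_0|^2+|\xi_1|^2}+2|\xi_2|\le2Jp_2+C\varepsilon(1-Jp_2).$$
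Since $q'$ is also a projection onto $P^2$, we have $\int_{F^2}Jq'\ge\kappa_2$. Hence $\int_{F^2}Jq\le\kappa_2+C\varepsilon m$.

Since $q$ vanishes on $P^1$, (3.1) also gives $Jq\le C(1-Jp_1)$. Using this on $F^1\setminus G$, we find
$$\kappa_2\le|qF|\le\int_FJq\le\kappa_2+C\varepsilon m.\tag{8.2}$$
Let $M$ be the set of points of $F$ that share their image under $q$ with another point of $F$. By the area formula,
$$\int_MJq\le2\Big(\int_FJq-|qF|\Big)\le C\varepsilon m.$$

*Step 2: projected cycles are small.* The chain $Z=q_\#T^1_l$ is a cycle, because $q$ sends $\partial T^1_l$ to a point. So for each $\lambda\in\mathbb Z_2^{b_2}$, the chains $q_\#T^2_j+\lambda_jZ$ lie in $qF$ and have boundaries $z^2_j$.

Almost every point of $Z$ is missed by all these chains for exactly one $\lambda$. Averaging over $\lambda$ gives $\kappa_2\le|qF|-2^{-b_2}|Z|$. By (8.2), $|Z|\le C\varepsilon m$.

The chain $Z$ contains almost all of $q(T^1_l\setminus M)$, so $\int_{T^1_l}Jq\le C\varepsilon m$. Sum over $l$ and use $Jp_2\le Jq+C\varepsilon$. This gives $\int_GJp_2\le C\varepsilon m$, and by symmetry $\int_GJp_1\le C\varepsilon m$. For small $\varepsilon$ this contradicts the last inequality in (8.1). $\square$

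### 8.2 What remains

The statement of [L1] is not proved here for pairs of cones that are neither both rigid nor both minimal modulo 2.

Apart from the connectedness of the link, rigidity enters only in Step 3 of Proposition 6.1. Without it, the limit $H$ is a minimal set whose unbounded faces are parallel to the sectors of $K$, but it need not be a cone. If such a set had bounded faces, the retraction in Lemma 4.2 might not exist. We do not know whether Almgren uniqueness and sliding stability exclude this.

## References

[All] W. K. Allard, On the first variation of a varifold, *Ann. of Math.* 95 (1972).

[Al] F. J. Almgren, Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints, *Mem. Amer. Math. Soc.* 165 (1976).

[CES] M. Colombo, N. Edelen, L. Spolaor, The singular set of minimal surfaces near polyhedral cones, arXiv:1709.09957.

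[D1] G. David, Limits of Almgren quasiminimal sets, *Contemp. Math.* 320 (2003).

[D2] G. David, Hölder regularity of two-dimensional almost-minimal sets in $\mathbb R^n$, *Ann. Fac. Sci. Toulouse* 18 (2009).

[D3] G. David, $C^{1+\alpha}$-regularity for two-dimensional almost-minimal sets in $\mathbb R^n$, *J. Geom. Anal.* 20 (2010).

[DS] G. David, S. Semmes, Uniform rectifiability and quasiminimizing sets of arbitrary codimension, *Mem. Amer. Math. Soc.* 144 (2000).

[DDG] G. De Philippis, A. De Rosa, F. Ghiraldin, A direct approach to Plateau's problem in any codimension, *Adv. Math.* 288 (2016).

[Fl] W. H. Fleming, Flat chains over a finite coefficient group, *Trans. Amer. Math. Soc.* 121 (1966).

[HLZ] S. Huang, X. Liang, Z. Zhang, Almgren minimality of products of simplex-skeleton cones, arXiv:2610.27845.

[LM] G. Lawlor, F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, *Pacific J. Math.* 166 (1994).

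[L1] X. Liang, Minimality for unions of 2-dimensional minimal cones with non-isolated singularities, arXiv:1808.09687.

[L2] X. Liang, Almgren-minimality of unions of two almost orthogonal planes in $\mathbb R^4$, arXiv:1103.1468.

[L3] X. Liang, Almgren and topological minimality for the set $Y\times Y$, arXiv:1203.0564.

[L4] X. Liang, Measure and sliding stability for 2-dimensional minimal cones in Euclidean spaces, arXiv:1808.09691.

[Mo] F. Morgan, Examples of unoriented area-minimizing surfaces, *Trans. Amer. Math. Soc.* 283 (1984).

[Si] L. Simon, Cylindrical tangent cones and the singular set of minimal submanifolds, *J. Differential Geom.* 38 (1993).

[Ta] J. E. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, *Ann. of Math.* 103 (1976).
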